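\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[textwidth=160mm,textheight=220mm]{geometry}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theo}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\hK}{\widehat{K}}
\newcommand{\eps}{\varepsilon}
\newcommand{\for}{\qquad\mbox{for }}

\begin{document}

\title[An Osgood Criterion for Volterra Equations]
{An Osgood Criterion for Volterra Equations with Arbitrary Kernels and the Positivity of Semi-Bounded Global Solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the equation
$$
u(t)=\int_{[0,+\infty)}g(u(t-s))\,K(ds),
$$
where $K$ is a probability measure, $g$ is nondecreasing, $g(0)=0$, and $g(x)/x$ is nonincreasing. We prove that a solution can leave zero at a finite time if and only if an explicit series converges. The series is built from the iterates of $g^{-1}$ and the Laplace transform of $K$. The kernel is arbitrary if $g(x)/x$ is convex near zero. Convexity is not needed under a reverse doubling condition on $K$, which holds for differential equations with distributed delay. The criterion decides when such an equation has a positive solution with $u(-\infty)=0$. It also gives a necessary and sufficient condition for the explosion of an age-dependent branching process, with no restriction on the offspring law or the lifetime law. In addition, we construct semi-wavefronts for delayed reaction-diffusion equations with a degenerate non-monotone birth function.
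\end{abstract}

\maketitle

\section{Introduction}
\label{sec1}

A population whose births depend on its history can emerge from the zero state in two ways. It may have been present throughout the past, at ever lower densities, or it may appear at a definite moment. For the equation $u'=g(u)$, the second possibility occurs exactly when Osgood's integral $\int_0dx/g(x)$ converges. A delay bounded away from zero excludes it for every $g$.

The aim of this paper is to determine what happens between these two extremes. We consider the equation
\begin{equation}
\label{1.1}
u(t)=\int_{[0,+\infty)}g(u(t-s))\,K(ds),
\end{equation}
where $K$ is a Borel probability measure and $g(0)=0$, with the condition
\begin{equation}
\label{1.2}
u(t)=0\for t<0.
\end{equation}
A global solution is a bounded Borel function $u:\RR\to[0,+\infty)$ that satisfies \eqref{1.1} at every point. We ask when the problem \eqref{1.1}, \eqref{1.2} has a nontrivial solution.

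Our starting point is the paper of Aguerrea and Hakl \cite{AH} on the equation
\begin{equation}
\label{1.3}
u'(t)=\ell_0(u)(t)-\ell_1(u)(t)+f(u)(t)
\end{equation}
with Volterra operators. They construct global solutions that are bounded near $-\infty$, and they prove positivity under the classical Osgood condition \cite[Theorems 2.3 and 2.4]{AH}. They also observe that a positive delay makes this condition superfluous \cite[Lemma 6.1]{AH}. The correct condition must therefore involve the distribution of short delays.

This question has a long history in the theory of integral equations. For kernels with a density like $s^{\alpha-1}$, Gripenberg \cite{Gri} found the criterion
\begin{equation}
\label{1.4}
\int_0\Big(\frac{x}{g(x)}\Big)^{1/\alpha}\frac{dx}{x}<+\infty,
\end{equation}
and Mydlarczyk \cite{My} relaxed the assumptions on $g$. Other kernels were studied by Bushell and Okrasi\'nski \cite{BO}, Szwarc \cite{Sz}, and Mydlarczyk and Okrasi\'nski \cite{MO}. The necessary conditions and the sufficient conditions obtained there agree for particular classes of kernels or nonlinearities.

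The same question is the explosion problem for age-dependent (Bellman--Harris) branching processes. Harris \cite{Ha} treats the case of exponential lifetimes. Conditions for other lifetime laws are due to Sevast'yanov \cite{Se}, Grey \cite{Gre} and Vatutin \cite{Va}. Amini, Devroye, Griffiths and Olver \cite{ADGO} characterized explosion when the offspring number $Z$ satisfies $P(Z\geq j^{1+\eps})\geq1/j$ for all large $j$. They showed that their characterization does not extend to lighter tails; see also \cite{Ko}. A critical case, in which lifetimes may vanish, was studied in \cite{Br,DH,AKMS}. To the best of our knowledge, no criterion covering all offspring and lifetime laws was known.

Our answer is as follows. Let $x_0>x_1>\cdots$ be a backward orbit of $g$, and let $\lambda_n$ be the exponential growth rate of \eqref{1.1} when $g(x)/x$ is frozen at $x=x_n$. Under the hypotheses of Section~\ref{sec2}, a nontrivial solution exists if and only if
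$$
\sum_{n}\frac{\ln(x_{n-1}/x_n)}{\lambda_n}<+\infty.
$$
Series along backward orbits occur already in \cite{MO,ADGO}, with terms given by quantiles of $K$. Lemmas~\ref{l4.3} and \ref{l4.4}(a) below are estimates of that kind. The new ingredients are the use of the rates $\lambda_n$ in the series and the truncation estimate of Lemma~\ref{l4.5}.

The work \cite{AH} was motivated by an open problem: the existence of semi-wavefronts for
\begin{equation}
\label{1.5}
\phi_t(t,x)=\phi_{xx}(t,x)-\phi(t,x)+G(\phi(t-r,x))
\end{equation}
in the degenerate case $G'(0)=1$. By a separate and short argument, we solve this problem for all speeds above an explicit bound, for every delay and without monotonicity of $G$.

Section~\ref{sec2} contains the main results, and Section~\ref{sec3} their form for delay differential equations. Auxiliary estimates are collected in Section~\ref{sec4} and the proofs in Section~\ref{sec5}. Branching processes and equations with diffusion are treated in Section~\ref{sec6}.

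\subsection{Basic notation}

We write $\RR_+=[0,+\infty)$. The relation $a\asymp b$ means that $a/b$ stays between two positive constants.

$K[0,s]$ is the measure of $[0,s]$, and
$$
(K*v)(t)=\int_{\RR_+}v(t-s)K(ds),\quad
\hK(\lambda)=\int_{\RR_+}e^{-\lambda\sigma}K(d\sigma),\quad
\hK_s(\lambda)=\int_{[0,s]}e^{-\lambda\sigma}K(d\sigma).
$$

$\GG$ is the set of continuous bounded nondecreasing functions $g:\RR_+\to\RR_+$ such that $g(0)=0$, the function
$$
m(x)=g(x)/x
$$
is nonincreasing on $(0,+\infty)$, and $1<m(0+)\leq+\infty$.

For $g\in\GG$ and $m(x)>1$, $\lambda(x)$ is the positive root of the characteristic equation
$$
m(x)\hK(\lambda)=1.
$$
This root exists and is unique if $m(x)K(\{0\})<1$. Otherwise we put $\lambda(x)=+\infty$. The function $\lambda$ is nonincreasing.

Fix $x_0>0$ with $m(x_0)>1$. For $n\geq1$, $x_n$ is the smallest solution of $g(x)=x_{n-1}$, and
$$
m_n=m(x_n)=\frac{x_{n-1}}{x_n},\qquad h_n=\ln m_n,\qquad
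\lambda_n=\lambda(x_n),\qquad \tau_n=\frac{h_n}{\lambda_n},
$$
with $\tau_n=0$ if $\lambda_n=+\infty$. The sequences $h_n$ and $\lambda_n$ are positive and nondecreasing, and $x_n$ decreases to zero.

\section{Main Results}
\label{sec2}

\subsection{Existence and uniqueness theorems}

\begin{theo}
\label{t2.1}
Let $g\in\GG$ and
\begin{equation}
\label{2.1}
\sum_{n=1}^{+\infty}\tau_n=+\infty.
\end{equation}
Let, moreover, $b>0$, and let $u:(-\infty,b]\to\RR_+$ be a bounded Borel function satisfying \eqref{1.2} and
\begin{equation}
\label{2.2}
u(t)\leq(K*g(u))(t)\for t\leq b.
\end{equation}
Then $u\equiv0$.
\end{theo}

\begin{theo}
\label{t2.2}
Let $g\in\GG$ and
\begin{equation}
\label{2.3}
\sum_{n=1}^{+\infty}\tau_n<+\infty.
\end{equation}
Let, moreover, one of the following conditions hold for some $\delta>0$:
\begin{itemize}
\item[(A)] $m$ is convex on $(0,\delta]$;
\item[(B)] there is $A>1$ such that $K[0,As]\geq2K[0,s]$ for $0<s\leq\delta$.
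\end{itemize}
Then the problem \eqref{1.1}, \eqref{1.2} has a nondecreasing global solution that is positive for $t>0$.
\end{theo}

The two theorems together give the criterion.

\begin{cor}
\label{c2.1}
Let $g\in\GG$ and let {\rm(A)} or {\rm(B)} hold. Then the problem \eqref{1.1}, \eqref{1.2} has a nontrivial global solution if and only if \eqref{2.3} holds. In particular, \eqref{2.3} does not depend on the choice of $x_0$.
\end{cor}

\begin{rem}
\label{r2.1}
Under (A) the measure $K$ is arbitrary. It may be singular and may have an atom at zero. Condition (B) holds, for example, if $K$ has a nondecreasing density near zero, or if $K[0,s]\asymp s^\alpha$ with $\alpha>0$. We do not claim Theorem~\ref{t2.2} when both conditions fail.
\end{rem}

\begin{rem}
\label{r2.2}
Consider the classical equation $u(t)=\int_0^tk_0(t-s)g(u(s))ds$ with a locally integrable $k_0\geq0$. The local existence of a nontrivial continuous solution depends only on $k_0$ and $g$ near zero. Hence one may replace $g(x)$ by $g(\min\{x,\delta\})$, and $k_0(s)ds$ by a probability measure that agrees with it near zero. Corollary~\ref{c2.1} then applies.
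\end{rem}

\subsection{Properties of the criterion}

Unless both $g$ and $K$ are extreme, the series can be replaced by an integral of Osgood type.

\begin{theo}
\label{t2.3}
Let $g\in\GG$. Assume that either $g(x)/x^{\eps}$ is nondecreasing near zero for some $\eps>0$, or
\begin{equation}
\label{2.4}
\int_1^{+\infty}\frac{|\ln\hK(\lambda)|}{\lambda^2}\,d\lambda<+\infty.
\end{equation}
Then \eqref{2.3} is equivalent to
\begin{equation}
\label{2.5}
\int_0^{x_0}\frac{dx}{x\lambda(x)}<+\infty.
\end{equation}
\end{theo}

\begin{rem}
\label{r2.3}
If $K(ds)=e^{-s}ds$, then $x\lambda(x)=g(x)-x$ and \eqref{2.5} is Osgood's condition. If $K[0,s]\asymp s^\alpha$, then $\lambda(x)\asymp m(x)^{1/\alpha}$ and \eqref{2.5} becomes \eqref{1.4}.

Now let $K[0,s]=\exp(-s^{-\beta})$ and $g(x)=x\exp(|\ln x|^a)$ near zero, with $\beta>0$ and $0<a<1$. The inequalities \eqref{4.1} below give $|\ln\hK(\lambda)|\asymp\lambda^{\beta/(1+\beta)}$. Thus a nontrivial solution exists if and only if $a>\beta/(1+\beta)$.
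\end{rem}

\begin{rem}
\label{r2.4}
In general the series cannot be replaced by the integral. Let $g(x)=1/|\ln x|$ and $K[0,s]=\exp(-e^{1/s})$ near zero. Then $|\ln\hK(\lambda)|\asymp\lambda/\ln\lambda$, so the integral \eqref{2.5} diverges. On the other hand, $x_{n+1}=\exp(-1/x_n)$ and $\tau_n\asymp1/\ln h_n$ for large $n$, so \eqref{2.3} holds.
\end{rem}

\section{Equation with deviating arguments}
\label{sec3}

Let $k$ be any Borel probability measure on $\RR_+$, and consider the problem
\begin{equation}
\label{3.1}
u'(t)=-u(t)+\int_{\RR_+}G(u(t-s))\,k(ds),\qquad u(-\infty)=0.
\end{equation}
In this section $K$ is the convolution of $k$ with $e^{-s}ds$, that is,
\begin{equation}
\label{3.2}
K[0,s]=\int_{[0,s]}\big(1-e^{-(s-\sigma)}\big)k(d\sigma).
\end{equation}
This measure has no atoms, and $\lambda(x)$ is the positive root of $\lambda+1=m(x)\widehat k(\lambda)$. Since $1-e^{-3y}\geq2(1-e^{-y})$ for $0\leq y\leq1/3$, condition (B) always holds, with $A=3$ and $\delta=1/3$.

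\begin{theo}
\label{t3.1}
Let $G:\RR_+\to\RR_+$ be continuous and bounded, $G(0)=0$. Let, moreover, there exist $\delta>0$ such that $G(\delta)>\delta$, and such that $G$ is nondecreasing and $G(x)/x$ is nonincreasing on $(0,\delta]$. Put $g(x)=G(\min\{x,\delta\})$. Then \eqref{3.1} has a nontrivial bounded non-negative global solution.
\begin{itemize}
\item[(a)] If \eqref{2.1} holds, every such solution is positive on $\RR$.
\item[(b)] If \eqref{2.3} holds, every such solution vanishes on a half-line $(-\infty,t_0]$.
\end{itemize}
\end{theo}

\begin{rem}
\label{r3.1}
If $k$ is concentrated on $[r,+\infty)$ with $r>0$, then $\tau_n\geq r$ and (a) applies, in agreement with \cite[Lemma 6.1]{AH}.

Consider next the example of \cite{AH}, in which $G(x)=x+x^p(\kappa-x)$ on $[0,\kappa]$, with $0<p<1$. Here $h_n\asymp p^{-n}$. If $k[0,s]=\exp(-\exp(s^{-\beta}))$ near zero, then $|\ln\hK(\lambda)|\asymp\lambda(\ln\lambda)^{-1/\beta}$ and $\tau_n\asymp n^{-1/\beta}$. Hence \eqref{3.1} has a positive bounded solution if and only if $\beta\geq1$.
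\end{rem}

The uniqueness part extends to non-autonomous inequalities.

\begin{theo}
\label{t3.2}
Let $g\in\GG$ and let \eqref{2.1} hold. Let, moreover, $a\geq0$ be locally integrable, $C>0$, and let $u:\RR\to\RR_+$ be locally absolutely continuous with
\begin{equation}
\label{3.3}
u'(t)\leq a(t)\sup_{s\leq t}u(s)+C\int_{\RR_+}g(u(t-s))\,k(ds)\qquad\mbox{for a.e. }t\in\RR.
\end{equation}
If $u$ vanishes on a half-line $(-\infty,t_0]$, then $u\equiv0$.
\end{theo}

\begin{rem}
\label{r3.2}
Let $\ell_0,\ell_1$ be positive Volterra operators as in \cite{AH}, and let $f(v)\leq C\,k*g(v)$ for $v\geq0$. Then a non-negative solution of \eqref{1.3} that vanishes on a half-line satisfies \eqref{3.3} with $a=\ell_0(1)$, by \cite[Lemma 4.1]{AH}. For such operators, \eqref{2.1} takes the place of the Osgood condition used in \cite{AH}. Theorem~\ref{t3.1} shows that it cannot be weakened.
\end{rem}

\section{Auxiliary Propositions}
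\label{sec4}

\subsection{Preliminaries}

Throughout this section $g\in\GG$. For $s\geq0$ and $\lambda>0$ we have
\begin{equation}
\label{4.1}
\hK(\lambda)-e^{-\lambda s}\leq\hK_s(\lambda)\leq K[0,s]\leq e^{\lambda s}\hK(\lambda).
\end{equation}
The monotonicity of $m$ and the minimality of $x_{n+1}$ give
\begin{gather}
\label{4.2}
g(\vartheta x)\geq\vartheta g(x)\for x\geq0,\quad 0\leq\vartheta\leq1,\\
\label{4.3}
g(x)\leq m_nx\quad\mbox{for }x\geq x_n,\qquad g(x)<x_n\quad\mbox{for }x<x_{n+1}.
\end{gather}

\begin{lemma}
\label{l4.1}
For every $\eps\geq0$ the equation
\begin{equation}
\label{4.4}
z(t)=\eps+\int_{[0,t]}g(z(t-s))K(ds),\qquad t\geq0,
\end{equation}
has a bounded nondecreasing solution $z_\eps$. It majorizes every non-negative Borel function that satisfies \eqref{4.4} with $\leq$ in place of equality. Moreover, $z_\eps\to z_0$ pointwise as $\eps\to0+$.
\end{lemma}

\begin{proof}
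The right-hand side of \eqref{4.4} defines an order-preserving operator. It maps nondecreasing functions to nondecreasing functions, and its values do not exceed $\eps+\sup g$. The iterates of any constant not smaller than $\eps+\sup g$ therefore decrease to a nondecreasing solution $z_\eps$. Every subsolution lies below each iterate, hence below $z_\eps$.

It follows that $z_\eps$ is nondecreasing in $\eps$. Its limit as $\eps\to0+$ solves \eqref{4.4} with $\eps=0$ and majorizes $z_0$, so it equals $z_0$.
\end{proof}

\subsection{Estimates from above}

In this subsection $u:(-\infty,b]\to\RR_+$ is a nondecreasing function satisfying \eqref{1.2} and \eqref{2.2}, and all $\lambda_n$ are finite.

\begin{lemma}
\label{l4.2}
If $\sum_nh_n/\lambda_{n+1}=+\infty$, then $u\equiv0$.
\end{lemma}

\begin{proof}
Put $t_1=0$ and $t_n=t_{n-1}-h_n/(2\lambda_{n+1})$ for $n\geq2$. By assumption $t_n\to-\infty$, so the intervals $I_1=\RR_+$ and $I_n=[t_n,t_{n-1}]$, $n\geq2$, cover $\RR$. Define
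$$
W(t)=x_n\exp\big(2\lambda_{n+1}(t-t_n)\big)\for t\in I_n.
$$
Since $x_ne^{h_n}=x_{n-1}$, the function $W$ is a continuous increasing map of $\RR$ onto $(0,+\infty)$. Since $\lambda_n$ is nondecreasing, $\ln W$ is concave. Hence, for $t\in I_n$,
$$
(K*W)(t)\leq\hK(2\lambda_{n+1})W(t)<W(t)/m_{n+1}.
$$
If $(K*W)(t)<x_{n+1}$, then \eqref{4.3} gives $g((K*W)(t))<x_n\leq W(t)$. Otherwise \eqref{4.3} gives $g((K*W)(t))\leq m_{n+1}(K*W)(t)<W(t)$. Thus
\begin{equation}
\label{4.5}
g\big((K*W)(t)\big)<W(t)\for t\in\RR,
\end{equation}
and both sides are continuous.

Suppose that $u\not\equiv0$. Then $g(u)$ is bounded and not identically zero, so there is a least $\theta\in\RR$ such that $g(u(t))\leq W(t+\theta)$ on $[0,b]$. This inequality also holds for $t<0$. By \eqref{2.2},
$$
g(u(t))\leq g\big((K*W)(t+\theta)\big)\for t\in[0,b].
$$
By \eqref{4.5} and the compactness of $[0,b]$, the number $\theta$ can be decreased, a contradiction.
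\end{proof}

\begin{lemma}
\label{l4.3}
Let $m_n\geq2$ and $h_{n+1}\geq4h_n$. If $u(t)\leq x_{n+1}$ for $t<\sigma$, then $u(t)\leq x_{n-1}$ for $t\leq\min\{b,\sigma+\tau_{n+1}/2\}$.
\end{lemma}

\begin{proof}
Put $T=\tau_{n+1}/2$. By \eqref{4.1},
$$
K[0,T]\leq e^{\lambda_{n+1}T}\hK(\lambda_{n+1})=e^{-h_{n+1}/2}\leq m_n^{-2}\leq\frac1{2m_n}.
$$
Let $t\leq\min\{b,\sigma+T\}$. For $s>T$ we have $g(u(t-s))\leq x_n$, and for $s\leq T$ we have $g(u(t-s))\leq g(u(t))$. Therefore
$$
u(t)\leq x_n+\frac{g(u(t))}{2m_n}.
$$
If $u(t)\geq x_n$, then \eqref{4.3} yields $u(t)\leq x_n+u(t)/2$. In either case $u(t)\leq2x_n\leq x_{n-1}$.
\end{proof}

\subsection{Estimates from below}

In this subsection $b>0$, and $z:[0,b]\to\RR_+$ is a Borel function satisfying
\begin{equation}
\label{4.6}
z(t)\geq\int_{[0,t]}g(z(t-s))K(ds)\for t\in[0,b].
\end{equation}
We say that $z\geq y$ \emph{from time} $t_0$ if $z(t)\geq y$ whenever $t_0\leq t\leq b$.

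\begin{lemma}
\label{l4.4}
Let $z\geq y_0>0$ from time $t_0\geq0$, and let $s>0$.
\begin{itemize}
\item[(a)] We have $z\geq K[0,s]\,g(y_0)$ from time $t_0+s$.
\item[(b)] If $y_1\geq y_0$, $\mu>0$ and $m(y_1)\hK_s(\mu)>1$, then $z\geq y_1$ from time $t_0+s+\mu^{-1}\ln(y_1/y_0)$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (a) follows directly from \eqref{4.6}. For (b), assume $t_0\leq b$ and put
$$
q=m(y_1)\hK_s(\mu),\qquad W(t)=\min\big\{y_1,\,y_0e^{\mu(t-t_0-s)}\big\},\qquad
\rho=\inf_{[t_0,b]}\frac zW>0.
$$
It suffices to show that $\rho\geq1$. Suppose that $\rho<1$. For $t_0\leq t\leq t_0+s$ we have $z(t)\geq y_0\geq W(t)$. For $t>t_0+s$ we use $\rho W\leq y_1$ and $W(t-\sigma)\geq e^{-\mu\sigma}W(t)$ to obtain
$$
z(t)\geq\int_{[0,s]}g\big(\rho W(t-\sigma)\big)K(d\sigma)
\geq\rho\,m(y_1)\int_{[0,s]}W(t-\sigma)K(d\sigma)\geq q\rho W(t).
$$
Hence $\rho\geq\min\{1,q\rho\}>\rho$, a contradiction.
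\end{proof}

For the next two lemmas, assume that the hypotheses of Theorem~\ref{t2.2} hold and that all $\lambda_n$ are finite. Since $h_n\geq h_1>0$ and $\tau_n\to0$, we have $\lambda_n\to+\infty$. Choose $n_0\geq1$ so large that
\begin{equation}
\label{4.7}
x_n\leq\delta,\qquad \lambda_n^{-1}\ln(4m_n)\leq\delta\for n\geq n_0.
\end{equation}
Let $n_{j+1}$ be the least $n$ with $\lambda_n\geq2\lambda_{n_j}$, and put
$$
B_j=\sum_{n_j\leq n<n_{j+1}}\tau_n.
$$
Then $\sum_jB_j<+\infty$ and
\begin{equation}
\label{4.8}
\frac1{\lambda_{n_j}}\sum_{n_j\leq n<n_{j+1}}h_n\leq2B_j,\qquad
\frac1{\lambda_{n_j}}\leq\frac{B_j}{h_1}.
\end{equation}
Below, $C$ denotes constants that depend only on $h_1$ and $A$.

To use Lemma~\ref{l4.4}(b) we must cut off the kernel without losing the growth rate $\lambda_{n_j}$. The next lemma shows that the waiting times needed for this are summable. It is the only place where (A) or (B) is used.

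\begin{lemma}
\label{l4.5}
For every $j\geq1$ there exist $s_j>0$ and $\mu_j>0$ such that
$$
s_j\leq C(B_{j-1}+B_j),\qquad \mu_j\geq\lambda_{n_j}/C,\qquad
m(x_{n_j}/2)\,\hK_{s_j}(\mu_j)>1.
$$
\end{lemma}

\begin{proof}
Write $x=x_{n_j}$, $y=x_{n_{j-1}}$ and $\lambda=\lambda_{n_j}$, so that $\hK(\lambda)=1/m(x)$.

Let (A) hold, and put $D=\hK(\lambda/2)-\hK(\lambda)\in(0,1)$. Since $\lambda(y)\leq\lambda/2$, we have $m(y)\leq1/\hK(\lambda/2)$. Therefore
$$
m(x)-m(y)\geq\frac{D}{\hK(\lambda)\hK(\lambda/2)}\geq m(x)D.
$$
By the convexity of $m$,
\begin{equation}
\label{4.9}
m(x/2)\geq m(x)+\frac{x}{2y}\big(m(x)-m(y)\big)\geq(1+\beta)m(x),\qquad \beta=\frac{xD}{2y}\in(0,1).
\end{equation}
Put $\mu_j=\lambda$ and
$$
s_j=\frac2\lambda\ln\frac{5m(x)y}{x}.
$$
For $\sigma>s_j$ we have $e^{\lambda\sigma/2}-1\geq4m(x)y/x$, that is,
$$
e^{-\lambda\sigma}\leq\frac{x}{4m(x)y}\big(e^{-\lambda\sigma/2}-e^{-\lambda\sigma}\big).
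$$
Integration over $(s_j,+\infty)$ gives $\hK(\lambda)-\hK_{s_j}(\lambda)\leq\beta/(2m(x))$. Together with \eqref{4.9}, this yields
$$
m(x/2)\hK_{s_j}(\lambda)\geq(1+\beta)(1-\beta/2)>1.
$$
Finally, $\ln(y/x)=\sum_{n_{j-1}<n\leq n_j}h_n$, and $\lambda_n\leq\lambda$ for these $n$. Hence $s_j\leq C(B_{j-1}+B_j)$ by \eqref{4.8}.

Let (B) hold. Put $s=\lambda^{-1}\ln(4m(x))$, $s_j=As$ and $\mu_j=\lambda/A$. Then $s\leq\delta$ by \eqref{4.7}, and $s_j\leq CB_j$ by \eqref{4.8}. Fubini's theorem, (B) and \eqref{4.1} give
$$
\hK_{s_j}(\mu_j)=\int_0^{+\infty}e^{-\xi}K\big[0,A\min\{s,\xi/\lambda\}\big]d\xi
\geq2\hK_s(\lambda)\geq2\big(\hK(\lambda)-e^{-\lambda s}\big)=\frac{3}{2m(x)}.
$$
It remains to note that $m(x/2)\geq m(x)$.
\end{proof}

\begin{lemma}
\label{l4.6}
There is a function $w:(0,+\infty)\to(0,+\infty)$, independent of $b$ and $z$, with the following property. If $z$ satisfies \eqref{4.6} and $\inf_{[0,b]}z>0$, then $z\geq w$ on $(0,b]$.
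\end{lemma}

\begin{proof}
Let $j\geq1$, and suppose that $z\geq x_{n_{j+1}}/2$ from time $t_0$. Put $s=\lambda_{n_j}^{-1}\ln(2m_{n_j})$. Then $s\leq CB_j$, and $K[0,s]\geq1/(2m_{n_j})$ by \eqref{4.1}. By \eqref{4.2} and Lemma~\ref{l4.4}(a),
$$
z\geq y_0:=\frac{x_{n_{j+1}-1}}{4m_{n_j}}\qquad\mbox{from time }t_0+s.
$$
For $y_1=x_{n_j}/2$ we have
$$
\ln\frac{y_1}{y_0}=\ln2+\sum_{n_j\leq n<n_{j+1}}h_n.
$$
Apply Lemma~\ref{l4.4}(b) with the numbers $s_j,\mu_j$ of Lemma~\ref{l4.5}. In view of \eqref{4.8}, we obtain $z\geq x_{n_j}/2$ from time $t_0+C(B_{j-1}+B_j)$.

Since $\inf z>0$, we have $z\geq x_{n_i}/2$ from time $0$ for all large $i$. Descending from $i$ to $j$, we conclude that
$$
z\geq x_{n_j}/2\qquad\mbox{from time }T_j:=2C\sum_{l\geq j-1}B_l,\qquad j\geq1.
$$
As $T_j\to0$, we may take $w(t)=\max\{x_{n_j}/2:j\geq1,\ T_j\leq t\}$.
\end{proof}

\section{Proofs}
\label{sec5}

\begin{proof}[Proof of Theorem~\ref{t2.1}]
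All $\lambda_n$ are finite, since otherwise $\tau_n=0$ for large $n$. The function $\sup_{s\leq t}u(s)$ also satisfies \eqref{1.2} and \eqref{2.2}, so we may assume that $u$ is nondecreasing. Suppose that $u(b)>0$. By Lemma~\ref{l4.2}, $\sum_nh_n/\lambda_{n+1}<+\infty$.

Put $F=\{n:h_{n+1}\geq4h_n\}$. For $n\notin F$ we have $\tau_{n+1}\leq4h_n/\lambda_{n+1}$. Hence \eqref{2.1} implies
\begin{equation}
\label{5.1}
\sum_{n\in F}\tau_{n+1}=+\infty.
\end{equation}
In particular, $F$ is infinite and $m_n\to+\infty$.

Let $\sigma_n=\sup\{t\leq b:u(t)\leq x_n\}$. This is a nonincreasing sequence in $[0,b]$. Let $n\in F$ be so large that $m_n\geq2$ and $x_{n-1}<u(b)$. Lemma~\ref{l4.3} with $\sigma=\sigma_{n+1}$ shows that $\sigma_{n+1}+\tau_{n+1}/2<b$ and
$$
\tau_{n+1}\leq2(\sigma_{n-1}-\sigma_{n+1}).
$$
The sum of the right-hand sides over all $n$ is at most $4b$. This contradicts \eqref{5.1}.
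\end{proof}

\begin{proof}[Proof of Theorem~\ref{t2.2}]
The function $z_0$ of Lemma~\ref{l4.1}, extended by zero to $t<0$, is a nondecreasing global solution of \eqref{1.1}, \eqref{1.2}.

If $\lambda_n=+\infty$ for some $n$, then $K(\{0\})g(x_n)\geq x_n$. The constant $x_n$ is then a subsolution of \eqref{4.4} with $\eps=0$, so $z_0\geq x_n$ on $\RR_+$.

If all $\lambda_n$ are finite, we apply Lemma~\ref{l4.6} to $z_\eps\geq\eps>0$. This gives $z_\eps(t)\geq w(t)$ for $t>0$. Letting $\eps\to0+$, we obtain $z_0(t)\geq w(t)>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t2.3}]
If some $\lambda_n$ is infinite, both \eqref{2.3} and \eqref{2.5} hold. Otherwise put $J_n=\int_{x_{n+1}}^{x_n}dx/(x\lambda(x))$. The monotonicity of $\lambda$ gives
$$
\tau_{n+1}\leq J_n\leq h_{n+1}/\lambda_n.
$$
Thus \eqref{2.5} always implies \eqref{2.3}.

If $g(x)/x^\eps$ is nondecreasing near zero, then $x_n/x_{n-1}\leq(x_{n+1}/x_n)^\eps$ for large $n$. Hence $h_{n+1}\leq h_n/\eps$ and $J_n\leq\tau_n/\eps$, which proves the converse.

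Now let \eqref{2.4} hold. The function $\Psi=-\ln\hK$ is increasing and concave, with $\Psi(0)=0$ and $\Psi(\lambda_n)=h_n$. For $x=x_ne^{-y}$ with $h_n\leq y\leq h_{n+1}$ we have $g(x)\geq x_n$. Therefore $\ln m(x)\geq y$ and $\lambda(x)\geq\Psi^{-1}(y)$. Consequently,
$$
J_n\leq\tau_n+\int_{h_n}^{h_{n+1}}\frac{dy}{\Psi^{-1}(y)}
=\tau_n+\int_{\lambda_n}^{\lambda_{n+1}}\frac{\Psi'(\lambda)}{\lambda}d\lambda
\leq\tau_n+\int_{\lambda_n}^{\lambda_{n+1}}\frac{\Psi(\lambda)}{\lambda^2}d\lambda.
$$
Summation over $n$ shows that \eqref{2.3} implies \eqref{2.5}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t3.1}]
Clearly $g\in\GG$. A bounded non-negative function solves the differential equation in \eqref{3.1} on $\RR$ if and only if $u=K*G(u)$. Moreover, $K*v$ is Lipschitz with constant $\sup v$ for every bounded Borel function $v\geq0$.

For $\eps>0$, extend $z_\eps$ by zero to $t<0$ and put $y_\eps=K*g(z_\eps)$. The functions $y_\eps$ are nondecreasing and uniformly Lipschitz. They satisfy $y_\eps(0)=0$ and $|y_\eps-z_\eps|\leq\eps$. The limit $l=z_\eps(+\infty)$ solves $l=\eps+g(l)$. Since $g(x)>x$ on $(0,\delta]$, we have $l>\delta$, and so $y_\eps(+\infty)=G(\delta)>\delta$.

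Translate $y_\eps$ so that it equals $\delta$ at $t=0$. By the Arzel\`a--Ascoli theorem, a subsequence converges as $\eps\to0+$ to a nondecreasing solution $u$ of \eqref{1.1} with $u(0)=\delta$. The limit $u(-\infty)$ is a fixed point of $g$ in $[0,\delta]$, hence zero. On $(-\infty,0]$ we have $g(u)=G(u)$, so $u$ solves \eqref{3.1} there. By Peano's existence theorem, this restriction extends to a global solution of \eqref{3.1} with values in $[0,\sup G]$.

Now let $u$ be any nontrivial bounded non-negative global solution of \eqref{3.1}. Since $e^tu(t)$ is nondecreasing, either $u>0$ on $\RR$, or the set of zeros of $u$ is a half-line $(-\infty,t_0]$. In the second case $u\leq\delta$ on $(-\infty,t_0+b]$ for some $b>0$. By Theorem~\ref{t2.1}, this is impossible under \eqref{2.1}, which proves (a).

Finally, let \eqref{2.3} hold and suppose that $u>0$ on $\RR$. Choose $t_1$ such that $u\leq\delta$ on $(-\infty,t_1]$. For $t\leq t_1$, the function $z(\xi)=u(t-1+\xi)$ satisfies \eqref{4.6} on $[0,1]$ and has a positive minimum there. Lemma~\ref{l4.6} gives $u(t)\geq w(1)$ for all $t\leq t_1$. This contradicts $u(-\infty)=0$ and proves (b).
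\end{proof}

\begin{proof}[Proof of Theorem~\ref{t3.2}]
Suppose that $u\not\equiv0$, and put $U(t)=\sup_{s\leq t}u(s)$. After a translation, $U(t)=0$ for $t\leq0$ and $U(t)>0$ for $t>0$. Choose $b\in(0,1/3]$ with $\int_0^ba(s)ds\leq1/2$. Integration of \eqref{3.3} gives $U(t)\leq U(t)/2+C\int_0^t(k*g(U))(s)ds$ for $0\leq t\leq b$. Hence
\begin{equation}
\label{5.2}
U(t)\leq2eC\,(K*g(U))(t)\for t\leq b.
\end{equation}

We remove the constant by rescaling time. Let $v$ be nondecreasing and zero on $(-\infty,0]$, and let $0\leq t\leq1/3$. Then $(K*v)(t)=\int_0^{+\infty}K(E_y)dy$, where $E_y=\{s\geq0:v(t-s)>y\}$. Each nonempty $E_y$ is a subinterval of $[0,t]$ containing zero. By (B),
$$
\big(K*v(\cdot/3)\big)(3t)=\int_0^{+\infty}K(3E_y)dy\geq2(K*v)(t).
$$
Thus $U(\cdot/3)$ satisfies \eqref{5.2} with half the constant. After finitely many repetitions we find that some $U(\cdot/3^j)$ satisfies \eqref{2.2}. This contradicts Theorem~\ref{t2.1}.
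\end{proof}

\section{Applications}
\label{sec6}

\noindent{\bf Explosion of age-dependent branching processes.}
In a Bellman--Harris process, one ancestor is born at time zero. Each individual lives for a random time with law $K$ and is then replaced by a random finite number $Z$ of children. All lifetimes and offspring numbers are independent. The process is \emph{explosive} if, with positive probability, infinitely many individuals are born before some finite time. Put
$$
g(x)=1-E\big[(1-x)^Z\big]\quad\mbox{for }0\leq x\leq1,\qquad g(x)=g(1)\quad\mbox{for }x>1.
$$

\begin{theo}
\label{t6.1}
Let $1<EZ\leq+\infty$, and let $K$ be any probability measure on $\RR_+$. Then the process is explosive if and only if \eqref{2.3} holds.
\end{theo}

\begin{proof}
On $(0,1]$ we have $m(x)=\sum_{j\geq0}P(Z>j)(1-x)^j$. This function is nonincreasing and convex, and $m(0+)=EZ$. So $g\in\GG$ and (A) holds.

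Let $M_n$ be the first birth time in generation $n$, with $M_n=+\infty$ if that generation is empty. Put $u_n(t)=P(M_n\leq t)$. Then $u_0=1$ on $\RR_+$, and conditioning on the ancestor gives
$$
u_{n+1}(t)=\int_{[0,t]}g(u_n(t-s))K(ds).
$$
By the proof of Lemma~\ref{l4.1}, $u_n$ decreases to the maximal solution $z_0$.

Every generation is finite. Hence infinitely many births occur in $[0,t]$ if and only if $M_n\leq t$ for all $n$, and this event has probability $z_0(t)$. The assertion follows from Corollary~\ref{c2.1}.
\end{proof}

\medskip
\noindent{\bf Instantaneous invasion.}
Let $g\in\GG$, let $k$ and $K$ be as in Section~\ref{sec3}, and consider
\begin{equation}
\label{6.1}
\phi_t(t,x)=\phi_{xx}(t,x)-\phi(t,x)+\int_{\RR_+}g(\phi(t-s,x))\,k(ds),\qquad t>0,\quad x\in\RR.
\end{equation}
By a solution we mean a bounded continuous function $\phi:\RR^2\to\RR_+$ such that
\begin{equation}
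\label{6.2}
\phi(t)=e^{-t}P_t\phi(0)+\int_0^te^{-(t-\sigma)}P_{t-\sigma}\int_{\RR_+}g(\phi(\sigma-s))\,k(ds)\,d\sigma\for t\geq0,
\end{equation}
where $P_t$ is the heat semigroup. For $\phi_t=\Delta\phi+\phi^p$ with $0<p<1$, Aguirre and Escobedo \cite{AE} showed that nontrivial solutions become uniformly positive at once. Our series decides when this happens in \eqref{6.1}.

\begin{theo}
\label{t6.2}
Let $\phi$ be a solution of \eqref{6.1} such that $\phi(0,\cdot)\not\equiv0$ and $\phi(t,\pm\infty)=0$ for every $t\leq0$. If \eqref{2.1} holds, then $\phi(t,\pm\infty)=0$ for every $t>0$. If \eqref{2.3} holds, then $\inf_x\phi(t,x)>0$ for every $t>0$.
\end{theo}

\begin{proof}
By \eqref{6.2} and Fatou's lemma, the function $u(t)=\limsup_{|x|\to+\infty}\phi(t,x)$ satisfies \eqref{1.2} and \eqref{2.2} for every $b>0$. So the first assertion follows from Theorem~\ref{t2.1}.

Let \eqref{2.3} hold, and fix $t_0>0$ and $\xi\in\RR$. By \eqref{6.2}, $\phi(t,x)>0$ for $t>0$. Let $\chi(x)=\cos(x-\xi)$ for $|x-\xi|<\pi/2$, and $\chi(x)=0$ elsewhere. The maximum principle gives $P_t\chi\geq e^{-t}\chi$. Put
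$$
z(t)=e^t\inf\big\{\phi(t_0+t,x)/\chi(x):|x-\xi|<\pi/2\big\}\for t\geq0.
$$
This function is upper semicontinuous and has a positive infimum on bounded intervals. By \eqref{4.2},
$$
g(\phi(t_0+\sigma-s,x))\geq e^{-\sigma}\chi(x)\,g(z(\sigma-s))\for 0\leq s\leq\sigma.
$$
Inserting this into \eqref{6.2}, restarted at time $t_0$, we obtain
$$
\phi(t_0+t,x)\geq e^{-t}\chi(x)\int_0^te^{-(t-\sigma)}\int_{[0,\sigma]}g(z(\sigma-s))\,k(ds)\,d\sigma.
$$
Thus $z$ satisfies \eqref{4.6}. Lemma~\ref{l4.6} gives $\phi(t_0+t,\xi)\geq e^{-t}w(t)$ for $t>0$, and this bound does not depend on $\xi$.
\end{proof}

\medskip
\noindent{\bf Semi-wavefronts in the degenerate case.}
We return to \eqref{1.5}, with $r\geq0$. Let $G:\RR_+\to\RR_+$ be continuous, $G(0)=0$, and let there exist $\kappa>0$ such that
\begin{equation}
\label{6.3}
G(s)>s\ \mbox{ for }0<s<\kappa,\qquad 0<G(s)<s\ \mbox{ for }s>\kappa,\qquad
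\gamma:=\sup_{s>0}\frac{G(s)}s<+\infty.
\end{equation}
The last condition holds, in particular, if $G'(0)=1$. Existence of waves is known for $G'(0)>1$ \cite{TT,GPT} and for monotone $G$ \cite{LZ}. The proof below uses the usual fixed-point scheme, with a small obstacle in place of the exponential lower solution, which is not available when $G'(0)=1$. It does not identify the minimal speed.

\begin{theo}
\label{t6.3}
Let \eqref{6.3} hold, and let $c>0$ satisfy
\begin{equation}
\label{6.4}
\mu^2-c\mu-1+\gamma e^{-\mu cr}\leq0\qquad\mbox{for some }\mu>0,
\end{equation}
as is the case for every $c\geq2\sqrt{\gamma-1}$. Then \eqref{1.5} has a positive bounded solution $\phi(t,x)=u(x+ct)$ with $u(-\infty)=0$ and $\liminf_{t\to+\infty}u(t)>0$.
\end{theo}

\begin{proof}
Let $\zeta_1<0<\zeta_2$ be the roots of $\zeta^2-c\zeta-1=0$, and put
$$
N(t)=(c^2+4)^{-1/2}\min\big\{e^{\zeta_1(t-cr)},e^{\zeta_2(t-cr)}\big\}.
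$$
This is a positive probability density on $\RR$, and $|N'|\leq\zeta_2N$ almost everywhere. Bounded profiles are the bounded solutions of $u=N*G(u)$. By \eqref{6.4}, $\gamma\int_\RR N(t)e^{-\mu t}dt\leq1$.

Put $M=\max_{[0,\kappa]}G$, $\kappa_*=\min_{[\kappa,M]}G>0$ and $\eta=\kappa_*/2$. Then $G$ maps $[0,M]$ into itself. For an integer $j>1/\eta$, let $\omega_j(t)=\min\{e^{\mu t},1/j\}$. The operator
$$
v\mapsto\max\{\omega_j,\,N*G(v)\}
$$
maps the convex set of continuous functions with $\omega_j(t)\leq v(t)\leq\min\{e^{\mu t},M\}$ into itself. It is continuous for locally uniform convergence, and its values are Lipschitz with a constant independent of $v$ and $j$. By the Schauder--Tychonoff theorem it has a fixed point $u_j$.

The number $l=\liminf_{t\to+\infty}u_j(t)$ is positive, and $l\geq\min_{[l,M]}G$ by Fatou's lemma. Hence $l\geq\kappa_*$. Since $u_j(-\infty)=0$, there is a first point at which $u_j=\eta$, and we translate it to the origin. As $|u_j-N*G(u_j)|\leq1/j$, a subsequence of the translates converges locally uniformly to a solution $u=N*G(u)$. It satisfies
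$$
0<u\leq M,\qquad |u'|\leq\zeta_2u,\qquad u(0)=\eta,\qquad u(t)\leq\eta\ \mbox{ for }t\leq0.
$$

For a bounded continuous function $v$, put
$$
(Vv)(t)=\int_\RR N(\sigma)\int_{t-\sigma}^tv(\xi)\,d\xi\,d\sigma.
$$
The function $Vv$ is bounded, and $(Vv)'=v-N*v$. Taking $v=G(u)$, we see that the non-negative uniformly continuous function $G(u)-u$ is integrable on $(-\infty,0]$. It therefore tends to zero at $-\infty$. Since $u\leq\eta<\kappa$ there, $u(-\infty)=0$.

Now take $v=\min\{u,\eta\}$. Since $G(u)\geq v$, we have $v\geq N*v$. Thus $Vv$ is nondecreasing, and $(Vv)(-\infty)=0$. Suppose that $u(t_i)\to0$ for some $t_i\to+\infty$. As $|u'|\leq\zeta_2u$, we have $u(t_i+\cdot)\to0$ locally uniformly, and so $(Vv)(t_i)\to0$. Then $Vv\equiv0$ and $v=N*v$. But $v$ attains its maximum $\eta$ at the origin and $N>0$, so $v\equiv\eta$. This contradicts $u(-\infty)=0$.
\end{proof}

\end{document}
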